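\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{main}{Main Theorem}

\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof of the Tiep--Tong-Viet conjecture on rational characters of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of N. Grittini, conjectured by P.~H. Tiep and H.~P. Tong-Viet: a finite group with no rational irreducible character of even degree has no rational elements other than $2$-elements.
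\end{abstract}

\section{Introduction}

All groups in this paper are finite. A character is \textit{rational} when its values lie in $\Q$, and an element $x$ of a group $G$ is \textit{rational} in $G$ when the generators of $\langle x\rangle$ lie in a single conjugacy class of $G$.

The number of rational irreducible characters of a group need not equal the number of its classes of rational elements. Navarro and Tiep \cite{NT} showed, however, that one of these numbers is $2$ exactly when the other is. In that situation the two characters have odd degree and the non-trivial rational elements are involutions. Tiep and Tong-Viet \cite{TT} conjectured the following more general link between degrees and orders, which is the main result of Grittini's paper \cite{G}.

\begin{main}
Suppose that $\chi(1)$ is odd for each rational irreducible character $\chi$ of a finite group $G$. Then the order of each rational element of $G$ is a power of $2$.
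\end{main}

Tiep and Tong-Viet settled the groups which involve no simple group $\PSL_2(3^f)$ with $f$ odd. For the remaining groups, Grittini builds a substitute for Isaacs' $B_p$-characters. This requires carrying an inducing pair along a normal series, analysing fully ramified sections, and controlling the action of automorphisms at each step \cite[Lemma~2.4]{G}.

We keep track only of a $G$-orbit of characters of a normal subgroup, which we require to be stable under the Galois group. To pass through a factor of odd order, we show by computing a trace that one well-chosen Galois automorphism fixes \textit{exactly one} orbit above the given one. The Galois group is abelian, so all of it fixes that orbit. Determinants deal with the other factors. The outcome is Proposition~\ref{prop:up}, which applies both to abelian minimal normal subgroups and to products of copies of $\PSL_2(3^f)$. Thus we also need no separate study of the almost simple groups with socle $\PSL_2(3^f)$, and no list of the subgroups of $\PSL_2(3^f)$.

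No result of \cite{G} is used, nor is the solvable case of the Main Theorem. The classification of finite simple groups enters through the two results quoted in Theorem~\ref{thm:quoted}, both of which are also used in \cite{G}. Several ideas are borrowed. The minimal counterexample, and the linear character chosen in the abelian case, go back to \cite{NT,TT}. The use of the Schur multiplier, and the characters chosen in Proposition~\ref{prop:psl}(a), come from \cite{G}.

\section{Results}

Our notation follows \cite{I}; in particular, $o(\theta)$ is the order of the linear character $\det\theta$. Given a group $G$, we write $\Gamma$ for the Galois group over $\Q$ of the field of $|G|$th roots of unity. If $N\lhd G$, then $G$ and $\Gamma$ act on $\irr(N)$, and the two actions commute. We call $\theta\in\irr(N)$ \textit{$G$-rational} if each Galois conjugate of $\theta$ is a $G$-conjugate of $\theta$, that is, if $\Gamma$ stabilizes the $G$-orbit of $\theta$. For $N=G$, this means that $\theta$ is rational.

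We say that a group \textit{has property} (R) if it has no rational element of odd prime order. Since powers of rational elements are rational, this is equivalent to the conclusion of the Main Theorem. Note that, if $k$ is a primitive root modulo a prime $p$, then an element $x$ of order $p$ is rational if and only if it is conjugate to $x^k$.

We start with a variant of the usual canonical extension \cite[Corollary~6.28]{I}.

\begin{lemma}
\label{lem:ext}
Let $N\lhd L$, and suppose that the abelianization and the Schur multiplier of $L/N$ are $2$-groups. If $\theta\in\irr(N)$ is $L$-invariant and $\theta(1)o(\theta)$ is odd, then $\theta$ has exactly one extension $\psi\in\irr(L)$ with $o(\psi)$ odd.
\end{lemma}

\begin{proof}
By \cite[Theorems~11.2 and~11.7]{I}, a representation affording $\theta$ extends to a projective representation $X$ of $L$ with $X(nu)=X(n)X(u)$ and $X(un)=X(u)X(n)$ for $n\in N$ and $u\in L$. Its factor set $\omega$ is defined on $L/N$, and $\theta$ extends to $L$ if the class of $\omega$ in the multiplier is trivial. The function $u\mapsto(\det X(u))^{o(\theta)}$ is also defined on $L/N$, and its coboundary is $\omega^{\theta(1)o(\theta)}$. So the class of $\omega$ has odd order, hence is trivial, and $\theta$ has an extension $\psi_0$.

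The extensions of $\theta$ are the characters $\mu\psi_0$, where $\mu$ runs over the $2$-group $\Lambda$ of linear characters of $L/N$, and $\det(\mu\psi_0)=\mu^{\theta(1)}\det\psi_0$. As $o(\theta)$ is odd, the $2$-part of $\det\psi_0$ lies in $\Lambda$. As $\theta(1)$ is odd, it equals $\mu^{-\theta(1)}$ for exactly one $\mu\in\Lambda$.
\end{proof}

The next lemma is the key step. Its proof is a relative form of the trace argument behind Brauer's permutation lemma. For related results on real characters lying over a given character, see \cite[Section~2]{NT} and, for Brauer characters, \cite{A}.

\begin{lemma}
\label{lem:odd}
Let $N\leq L$ be normal subgroups of $G$ such that $|L:N|$ is odd and $G/N$ has property {\rm(R)}. If $\theta\in\irr(N)$ is $G$-rational, then some $\psi\in\irr(L\mid\theta)$ is $G$-rational.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there is an odd integer $k$ which is a primitive root modulo every odd prime divisor of $|G|$. Let $\sigma\in\Gamma$ raise roots of unity to the $k$th power. Let $\Omega$ be the set of irreducible characters of $L$ which lie over some $G$-conjugate of $\theta$; both $G$ and $\Gamma$ act on $\Omega$. It suffices to show that $\sigma$ stabilizes exactly one $G$-orbit in $\Omega$. Indeed, the abelian group $\Gamma$ then stabilizes that orbit, and we can take for $\psi$ a member of it lying over $\theta$.

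Let $V$ be the space of $G$-invariant functions in the complex span of $\Omega$. The sums over the $G$-orbits in $\Omega$ form a basis of $V$. The linear map $\Sigma$ given by $(\Sigma v)(u)=v(u^k)$ permutes this basis as $\sigma$ does. Hence we must show that $\Sigma$ has trace $1$ on $V$.

For each conjugacy class $K$ of $G/N$ contained in $L/N$, let $V_K$ consist of the functions in $V$ which vanish outside the preimage of $K$. The span of $\Omega$ is closed under multiplication by characters of $L/N$, and so under multiplication by the characteristic function of $K$. Therefore
\[ V=\bigoplus_K V_K . \]
The $k$th power map permutes the classes $K$, and $\Sigma$ maps $V_{K^k}$ to $V_K$. If $K^k=K\neq\{1\}$, then a suitable power of an element of $K$ has odd prime order and is conjugate to its $k$th power, contrary to (R). So only $V_{\{1\}}$ contributes to the trace.

Let $\Theta$ be the sum of the distinct $G$-conjugates of $\theta$. Each basis element of $V$ restricts on $N$ to a non-zero multiple of $\Theta$. Thus $V_{\{1\}}$ is the line spanned by $\Theta$, extended by zero to $L$. Since $\Theta^\sigma=\Theta$, the map $\Sigma$ is the identity on this line, and the trace is $1$.
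\end{proof}

We need two elementary facts on rational elements. The first is known \cite[Lemmas~5.1 and~5.2]{NT}, and the second is the duality used in \cite{TT,G}.

\begin{lemma}
\label{lem:elements}
Let $G$ be a group.
\begin{enumerate}[(a)]
\item If $G$ has property {\rm(R)}, then so do its subgroups and its quotients.
\item If an abelian subgroup $A\lhd G$ contains a rational element $x$ of $G$ of prime order $p$, then $A$ has a $G$-rational linear character of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for subgroups. Suppose that $Y/N$ is generated by a rational element of $G/N$ of odd prime order $p$. Let $k$ be a primitive root modulo $p$, and let $g\in G$ act on $Y/N$ as the $k$th power map. Multiplying $g$ by an element of $Y$, we may assume that it normalizes a Sylow $p$-subgroup $P$ of $Y$. A non-principal linear character $\lambda$ of $P/(P\cap N)\cong Y/N$ satisfies $\lambda(u^g)=\lambda(u^k)$ for all $u\in P$. By Brauer's permutation lemma \cite[Theorem~6.32]{I}, there is $1\neq u\in P$ such that $u^g$ and $u^k$ are conjugate in $P$. A power of $u$ of order $p$ is then rational in $G$.

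(b) Let $k$ be a primitive root modulo $p$, and choose $g\in G$ with $x^g=x^k$. The endomorphism $u\mapsto u^gu^{-k}$ of $A$ has $x$ in its kernel, so $p$ divides the order of its cokernel. A linear character $\alpha$ of order $p$ of the cokernel satisfies $\alpha(u^g)=\alpha(u)^k$ for $u\in A$. Hence $\langle g\rangle$ is transitive on the Galois conjugates of $\alpha$.
\end{proof}

Let $\mathcal L$ be the family of groups isomorphic to $\PSL_2(3^f)$ for some odd $f\geq3$. The following results concern only the simple groups outside $\mathcal L$. We state them in the form in which they are applied in \cite{G}.

\begin{theorem}
\label{thm:quoted}
Let $S\notin\mathcal L$ be a non-abelian simple group.
\begin{enumerate}[(a)]
\item {\rm\cite[Theorem~11.1]{NT}} $S$ has a rational element of odd prime order.
\item {\rm\cite[Theorem~C]{TT}} Every almost simple group with socle $S$ has a rational irreducible character of even degree whose kernel does not contain $S$.
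\end{enumerate}
\end{theorem}

For $S=\PSL_2(q)\in\mathcal L$ we use three classical facts; see \cite[II.8 and V.25.7]{H} and the character table in \cite[Theorem~38.1]{D}.
\begin{enumerate}[(F1)]
\item The Schur multiplier of $S$ has order $2$.
\item $S$ has exactly two irreducible characters of the odd degree $(q-1)/2$. They are complex conjugate, they have values in $\Q(\sqrt{-3})$, and their values on elements of order $3$ are not real. They are interchanged by the diagonal outer automorphism, which is the only involution in $\operatorname{Out}(S)\cong C_2\times C_f$.
\item If $y\in S$ has prime order $p>3$, then $B=\ce{S}{y}$ is cyclic of order $(q-\varepsilon)/2$, where $\varepsilon=\pm1$. For each $\beta\in\irr(B)$ of order $p$ there is $\chi_\beta\in\irr(S)$ of the even degree $q+\varepsilon$. It takes the value $\varepsilon$ on elements of order $3$, the value $\varepsilon(\beta(b)+\beta(b)^{-1})$ on conjugates of $b\in B\setminus\{1\}$, and the value $0$ on all other non-trivial elements.
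\end{enumerate}

We can now construct rational characters.

\begin{proposition}
\label{prop:up}
Let $N\lhd G$ be such that $G/N$ has property {\rm(R)}, and let $\theta\in\irr(N)$ be $G$-rational. If $|G:N|$ is odd or $\theta(1)o(\theta)$ is odd, then some $\chi\in\irr(G\mid\theta)$ is rational.
\end{proposition}

\begin{proof}
If $|G:N|$ is odd, apply Lemma~\ref{lem:odd} with $L=G$. So assume that $\theta(1)o(\theta)$ is odd, and argue by induction on $|G:N|$.

Let $T$ be the inertia group of $\theta$ in $G$, and let $H$ be the stabilizer in $G$ of the $\Gamma$-orbit of $\theta$. Then $\theta$ is $H$-rational, and $T\lhd H$ because Galois conjugate characters have the same inertia group. If $H<G$, induction gives a rational $\eta\in\irr(H\mid\theta)$, and $\chi=\eta^G$ is rational, and irreducible by the Clifford correspondence. Hence we may assume that $H=G$. If $T=N$, then $\chi=\theta^G$ is irreducible, and it is rational because $\theta$ is $G$-rational.

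Otherwise, let $L/N$ be a minimal normal subgroup of $G/N$ contained in $T/N$. By Lemma~\ref{lem:elements}(a), $G/L$ has property (R). So, by induction, it is enough to find a $G$-rational $\psi\in\irr(L\mid\theta)$ with $\psi(1)o(\psi)$ odd.

If $|L:N|$ is odd, take $\psi$ from Lemma~\ref{lem:odd}. Then $\psi_N=e\theta$, where $e$ divides $|L:N|$, and $(\det\psi)^{o(\theta)}$ is a linear character of $L/N$. Thus $\psi(1)o(\psi)$ is odd.

If $|L:N|$ is even, then $L/N$ is either a $2$-group or a direct product of non-abelian simple groups. In the second case the factors have property (R), so they lie in $\mathcal L$ by Theorem~\ref{thm:quoted}(a). The multiplier of a direct product of perfect groups is the product of their multipliers \cite[V.25.10]{H}. So, by (F1), Lemma~\ref{lem:ext} applies in both cases; let $\psi$ be the extension it provides. Given $\tau\in\Gamma$, choose $g\in G$ with $\theta^\tau=\theta^g$. Then $(\psi^\tau)^{g^{-1}}$ is an extension of $\theta$ whose determinant has odd order, so it equals $\psi$. Thus $\psi$ is $G$-rational.
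\end{proof}

It remains to find a suitable $\theta$ for a product of groups in $\mathcal L$.

\begin{proposition}
\label{prop:psl}
Let $M=S_1\times\dots\times S_n\lhd G$, where each $S_i\cong\PSL_2(q)\in\mathcal L$, and suppose that $\ce{G}{M}=1$.
\begin{enumerate}[(a)]
\item If $|G:M|$ is even, then there is a non-real $G$-rational $\theta\in\irr(M)$ with $\theta(1)o(\theta)$ odd.
\item If $|G:M|$ is odd and $M$ contains a rational element $x$ of $G$ of odd prime order $p$, then there is a $G$-rational $\theta\in\irr(M)$ of even degree.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $t\in G\setminus M$ with $t^2\in M$. Since $\ce{G}{M}=1$, the automorphism of $M$ induced by $t$ is not inner. So, for some $i$, either $S_i^t\neq S_i$, or $t$ normalizes $S_i$ and induces the involution of $\operatorname{Out}(S_i)$. Let $\xi\in\irr(S_i)$ have degree $(q-1)/2$, and view it as a character of $M$ which is trivial on the other factors. Put $\theta=\xi\,\overline{\xi^t}$ in the first case and $\theta=\xi$ in the second. By (F2), $\theta$ is a non-real irreducible character of odd degree with values in $\Q(\sqrt{-3})$, and $\theta^t=\overline\theta$. Hence $\theta$ is $G$-rational. Also $o(\theta)=1$, since $M$ is perfect.

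(b) Write $x=x_1\cdots x_n$ with $x_i\in S_i$. Some element of $G$ inverts $x$, hence so does its $2$-part, which lies in $M$. Thus $x_i$ is conjugate to $x_i^{-1}$ in $S_i$ for each $i$, and (F2) gives $p>3$.

Put $A_i=\ce{S_i}{x_i}$ if $x_i\neq1$, and $A_i=1$ otherwise. The group $H=\no{G}{\langle x\rangle}$ permutes the $A_i$, so $A=A_1\times\dots\times A_n$ is an abelian normal subgroup of $H$. It contains $x$, which is rational in $H$. For $\alpha=\alpha_1\times\dots\times\alpha_n\in\irr(A)$ of order $p$, define
\[ \theta_\alpha=\chi_{\alpha_1}\times\dots\times\chi_{\alpha_n}\in\irr(M), \]
where $\chi_{\alpha_i}$ is given by (F3) if $\alpha_i\neq1$, and is $1_{S_i}$ otherwise. This character has even degree. The values listed in (F3) show that $(\theta_\alpha)^h=\theta_{\alpha^h}$ for $h\in H$, and that $(\theta_\alpha)^\tau=\theta_{\alpha^\tau}$ for $\tau\in\Gamma$. By Lemma~\ref{lem:elements}(b) we can choose $\alpha$ to be $H$-rational, and then $\theta=\theta_\alpha$ is $G$-rational.
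\end{proof}

In case (b), rationality need not be visible in a single factor. For example, let $G=\PSL_2(27)\wr C_3$ and let $y\in\PSL_2(27)$ have order $7$. Then $x=(y,y^2,y^4)$ is conjugate to $x^2$ and to $x^{-1}$, so it is rational in $G$, while $\no{G}{S_1}=M$ has property (R). The argument for \cite[Proposition~2.7(b)]{G}, in the version cited below, does not appear to cover this example, since it uses a $2$-element which moves a simple factor.

We conclude by putting these results together.

\begin{proof}[Proof of the Main Theorem]
Let $G$ be a counterexample of least order, and let $x$ be a rational element of $G$ of odd prime order $p$. The hypothesis passes to quotients, so every proper quotient of $G$ has property (R). Hence $x$ lies in every non-trivial normal subgroup of $G$. Let $M$ be a minimal normal subgroup. We claim that there is a $G$-rational $\theta\in\irr(M)$ such that either
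\begin{enumerate}[(i)]
\item $\theta$ is not real and $\theta(1)o(\theta)$ is odd, or
\item $\theta(1)$ is even and $|G:M|$ is odd.
\end{enumerate}

If $M$ is abelian, Lemma~\ref{lem:elements}(b) gives a character as in (i). Otherwise $M=S_1\times\dots\times S_n$, with the $S_i$ isomorphic non-abelian simple groups, and $\ce{G}{M}=1$ because this normal subgroup does not contain $x$.

Suppose that $S_1\notin\mathcal L$. Applying Theorem~\ref{thm:quoted}(b) to $\no{G}{S_1}/\ce{G}{S_1}$, we obtain a rational $\eta\in\irr(\no{G}{S_1})$ of even degree which lies over $\delta\times1_{S_2}\times\dots\times1_{S_n}$ for some non-principal $\delta\in\irr(S_1)$. The inertia group of this character of $M$ normalizes $S_1$, so $\eta^G$ is irreducible by the Clifford correspondence. It is rational of even degree, contrary to the hypothesis. Hence $S_1\in\mathcal L$, and the claim follows from Proposition~\ref{prop:psl}.

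By Proposition~\ref{prop:up}, some rational $\chi\in\irr(G)$ lies over $\theta$. Since $\chi(1)$ is odd, Clifford's theorem shows that both $\theta(1)$ and the size of the $G$-orbit of $\theta$ are odd. Complex conjugation acts on this orbit, so it fixes one of its members, and therefore $\theta$ is real. This contradicts both (i) and (ii).
\end{proof}

\end{document}
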